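# Fixed points of Miquel dynamics: a classification of entire circle patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed points of Miquel dynamics are the circle patterns on $\mathbb Z^2$ with constant intersection angles. They include Schramm's orthogonal circle patterns, a standard discretization of holomorphic functions. Doyle's problem asks for all locally univalent circle configurations with given lattice combinatorics. For hexagonal packings it was recently shown that only the Doyle spirals occur. On the square grid, Schramm found a second family, a discrete error function, and left the classification open. In this article we solve the problem for the square grid, for every intersection angle. Apart from the Doyle spirals, the locally univalent fixed points in the plane are classified by a sign and by boundary data at infinity, which consist of two convex and two concave sequences. In particular, they form an infinite-dimensional family. Each of them shrinks to a point in two opposite quadrants, as the error function does. We also prove a sharp Liouville theorem for the Y-system of Miquel dynamics: a positive time-independent solution is either constant, or it decays exponentially along one half-line and grows exponentially along another.

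## 1. Introduction

A *circle pattern* assigns a circle to every vertex of $\mathbb Z^2$, such that the four circles around each face have a common point. *Miquel dynamics*, due to Kenyon and Ramassamy [11], alternately replaces the even and the odd circles by means of Miquel's six circle theorem. Affolter [1] and Kenyon, Lam, Ramassamy and Russkikh [10] related it to the dimer model and showed that the circle centers define a *Y-system*. Later, Affolter [2] found Möbius invariant Y-systems, and Affolter and Mühlhoff [3] studied the corresponding dimer weights.

A basic question about any dynamical system is to find its fixed points. The fixed points of Miquel dynamics are the patterns with one intersection angle on all horizontal edges and the supplementary angle on all vertical edges [10]. For right angles these are the patterns of Schramm [12], which discretize holomorphic functions. The only biperiodic fixed points are the rectangular grids [10]. Without periodicity, the question asks for all discrete *entire* functions without critical points.

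This is an old problem. Doyle found a discrete exponential function for hexagonal circle packings, the *Doyle spirals* [4], and conjectured that there are no other locally univalent hexagonal packings in the plane. Hua and Zhou recently proved this conjecture [8, 9]. Schramm showed in 1997 that the analogous statement for the square grid is false, since there is also a discrete error function [12]. He also showed that the entire patterns on the *sphere* form an infinite-dimensional family. To our knowledge, no further entire patterns in the *plane* have been found since, and no classification has been proposed.

The main purpose of this paper is to give this classification. We show that every locally univalent fixed point which is not a Doyle spiral has boundary values at infinity, without assuming any growth condition. The boundary values are four sequences, two convex and two concave, which satisfy one family of inequalities. Conversely, every such quadruple belongs to exactly one pattern. Thus there are far more entire patterns than Schramm's examples. On the other hand, they all resemble the error function at infinity. This is in contrast to the smooth theory, where $\int e^{g}$ is locally univalent for every entire function $g$.

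Our method also applies to the Y-system itself, and hence to patterns on the sphere. There we obtain a sharp Liouville theorem, but not a classification.

Let us indicate where the ideas come from. The convex functional of Section 3 is a dual form of the functional of Bobenko and Springborn [5]. Section 4 is a length–area argument in the tradition of Duffin [6]. Bounded stream functions, paths averaged over levels and straight rays also appear in the work of Hua and Zhou [8, 9]. The form of the answer parallels Edrei's classification of totally positive sequences [7], and the barrier in Section 6 is taken from the Padé table of $(1+z/k)^k$. None of these results is used in the proofs.

### Plan of the paper

Section 2 contains the main results. In Section 3 we collect the symmetries of the problem and a comparison principle. In Section 4 we show that level paths of the radius ratios end in straight rays, and in Section 5 we deduce that the boundary values exist. We prove uniqueness in Section 6 and existence in Section 7. Finally, Section 8 treats time-independent Y-systems.

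## 2. Main results

As in [2], a circle pattern $(c,p)$ consists of circles $c(v)$ for the vertices of $\mathbb Z^2$ and points $p(f)$ for the faces, with $p(f)\in c(v)$ whenever $v\in f$. We assume that all circles are round circles in $\mathbb C$, and we write $t(v)$ for the centers and $r(v)$ for the radii. A directed edge $vv'$ with left face $f$ defines the triangle $t(v),t(v'),p(f)$.

**Definition 2.1.** A circle pattern is *immersed* if all these triangles are non-degenerate and positively oriented, and their angles sum to $2\pi$ at every center and at every intersection point. It is *stationary* if it is immersed and fixed by both the even and the odd step of Miquel dynamics.

The two triangles at an edge $e$ are mirror images of each other. Their angle at the intersection point is $\pi-\theta(e)$, where $\theta(e)\in(0,\pi)$ is the *intersection angle*. A step of Miquel dynamics replaces $p(f)$ by the second intersection point of two diagonally opposite circles at $f$. Hence an immersed pattern is stationary if and only if all such pairs are tangent. This means that $\theta(e)+\theta(e')=\pi$ for any two consecutive edges of a face. Therefore all horizontal edges have the same angle $\theta_1$, and all vertical edges have the angle $\theta_2=\pi-\theta_1$. We fix these angles and put
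$$h_j=\theta_j/2,\qquad G_j(s)=\arg\big(1+e^{s+i\theta_j}\big)-h_j .$$
The function $G_j$ is an odd increasing diffeomorphism from $\mathbb R$ onto $(-h_j,h_j)$. It satisfies $h_j-G_j(s)\le Ce^{-s}$, and
$$G_j^{-1}(\alpha)=\log\frac{\sin(h_j+\alpha)}{\sin(h_j-\alpha)}. \tag{2.1}$$

We identify edges and faces with their midpoints. Vertices are written $(m,n)$, and faces are written $(x,y)$ with $x,y\in\mathbb Z+\frac12$. Let $\partial_1g(x,y)=g(x+\frac12,y)-g(x-\frac12,y)$, and define $\partial_2$ analogously. Put
$$u=\log r,\qquad a=\partial_1u,\qquad b=\partial_2u,$$
so that $a$ lives on the horizontal and $b$ on the vertical edges. The triangles at the edge $vv'$ have the angle $h_j+G_j(u(v')-u(v))$ at $t(v)$. Hence the angle condition at the centers is
$$\partial_1G_1(a)+\partial_2G_2(b)=0. \tag{2.2}$$
Conversely, given a solution $u$, the triangles glue to a flat simply connected surface, which we develop into $\mathbb C$. Thus stationary patterns up to similarity are the same as solutions of (2.2) up to additive constants.

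Every function
$$u=c\,mn+a_0m+b_0n \tag{2.3}$$
is a solution. For $c=0$ we obtain the *Doyle spirals*, which include the regular pattern. For $c\neq0$ we obtain Schramm's error function patterns.

By (2.2) there is a function $\psi$ on the faces, unique up to a constant, with
$$\partial_2\psi=G_1(a),\qquad \partial_1\psi=-G_2(b).$$
We call $\psi$ the *angle potential*. It determines the pattern up to similarity.

**Definition 2.2.** A solution is a *saddle* if the four limits
$$P_\pm(y)=\lim_{x\to\pm\infty}\big(\psi(x,y)+h_2|x|\big),\qquad Q_\pm(x)=\lim_{y\to\pm\infty}\big(\psi(x,y)-h_1|y|\big)$$
exist and are finite for all $x$ and $y$. We call them the *boundary values*.

**Definition 2.3.** A *frame* is a quadruple of functions $P_\pm,Q_\pm:\mathbb Z+\frac12\to\mathbb R$ such that

(i) $P_\pm$ are convex, with increments in $[-h_1,h_1]$,

(ii) $Q_\pm$ are concave, with increments in $[-h_2,h_2]$,

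(iii) for all $x,y$ and all signs $\varepsilon,\delta$ we have
$$Q_\delta(x)+\delta h_1y<P_\varepsilon(y)-\varepsilon h_2x .$$

**Theorem 2.4.** *Let $u$ be a solution of (2.2) that is not affine. Then exactly one of $u$ and $-u$ is a saddle, and its boundary values are a frame.*

**Theorem 2.5.** *Every frame is the quadruple of boundary values of exactly one angle potential.*

Together, the two theorems list all stationary patterns with angles $\theta_1,\theta_2$ up to similarity. They are the two-parameter family of Doyle spirals, and two patterns $\pm u$ for each frame modulo a common additive constant.

Let us express a frame in terms of the radii. By (i) and (ii), the function $P_\varepsilon(y)-\delta h_1y$ is non-increasing in $\delta y$, and $Q_\delta(x)+\varepsilon h_2x$ is non-decreasing in $\varepsilon x$. By (iii) both have finite limits $\bar P_{\varepsilon\delta}$ and $\bar Q_{\varepsilon\delta}$, and
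$$\gamma_{\varepsilon\delta}=\bar P_{\varepsilon\delta}-\bar Q_{\varepsilon\delta}\ge0. \tag{2.4}$$
In particular, $P_\pm-h_1|y|$ and $Q_\pm+h_2|x|$ are bounded. The increments of $P_\pm$ are $G_1(\log\rho_n^\pm)$, where
$$\rho_n^\pm=\lim_{m\to\pm\infty}\frac{r(m+1,n)}{r(m,n)}\in[0,\infty].$$
These two sequences are non-decreasing in $n$. Moreover, $1/\rho_n^\pm$ is summable as $n\to+\infty$, and $\rho^\pm_n$ is summable as $n\to-\infty$. The columns give two more sequences of this kind.

Thus a saddle is determined by four monotone sequences and the four numbers $\gamma_{\varepsilon\delta}$. These data satisfy one relation,
$$\sum_{\varepsilon,\delta}\varepsilon\delta\,\gamma_{\varepsilon\delta}=\lim_{s\to\infty}\Big(\sum_\varepsilon\varepsilon\big(P_\varepsilon(s)-P_\varepsilon(-s)\big)-\sum_\delta\delta\big(Q_\delta(s)-Q_\delta(-s)\big)\Big).$$
The strictness in (iii) only excludes the case that some $\gamma_{\varepsilon\delta}$ vanishes while both limits in (2.4) are attained. The sequences play the role of the zeros and poles in Edrei's theorem, and the $\gamma_{\varepsilon\delta}$ play the role of the exponential factors.

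**Example 2.6.** For the error function patterns with $c>0$, the four sequences are geometric and all $\gamma_{\varepsilon\delta}$ vanish. For new examples, take $Q_\pm(x)=-h_2|x|$, and let $P_+$ and $P_-$ be any two convex functions with increments in $[-h_1,h_1]$ and $P_\pm(y)>h_1|y|$. This is a frame. Hence the family of stationary patterns is infinite-dimensional, also in the orthogonal case.

**Corollary 2.7.** *In a saddle, $a\to\pm\infty$ as $n\to\pm\infty$, uniformly in $x$, and $b\to\pm\infty$ as $m\to\pm\infty$, uniformly in $y$. The circles converge to a point as $m,-n\to\infty$, and to a point as $-m,n\to\infty$. In the other two quadrants the radii tend to infinity.*

In particular, a stationary pattern is a Doyle spiral as soon as $b$ is bounded along a single horizontal half-line.

Our last result is Möbius invariant. The $Y$-variables of [1, 10] and the $X$-variables of [2] satisfy the same Y-system. If they do not depend on time, this system becomes
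$$Y(v)^2=\frac{(1+Y(v+e_2))(1+Y(v-e_2))}{(1+Y^{-1}(v+e_1))(1+Y^{-1}(v-e_1))},\qquad v\in\mathbb Z^2. \tag{2.5}$$
Up to inverting $Y$, this is also Schramm's equation for the cross-ratios of an orthogonal pattern on the sphere. Schramm used it to prove a rigidity theorem for the Doyle spirals [12]. The following theorem applies to every positive solution.

**Theorem 2.8.** *Let $Y:\mathbb Z^2\to(0,\infty)$ be a non-constant solution of (2.5). Then $Y$ decays at least exponentially along some horizontal half-line, and grows at least exponentially along some vertical half-line.*

Hence a one-sided subexponential bound forces $Y$ to be constant. This is sharp, because $Y(m,n)=\cosh(cn)/\cosh(cm)$ is a solution for every $c$.

## 3. The angle potential

We call a function $\psi$ on the faces *Lipschitz* if $|\partial_2\psi|\le h_1$ and $|\partial_1\psi|\le h_2$. We call it *strictly Lipschitz* if all these inequalities are strict. A pair $(a,b)$ comes from a function $u$ if and only if $\partial_2a=\partial_1b$. Hence the angle potentials are exactly the strictly Lipschitz solutions of
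$$\partial_2G_1^{-1}(\partial_2\psi)+\partial_1G_2^{-1}(\partial_1\psi)=0. \tag{3.1}$$

If $\psi(x,y)$ is an angle potential, then so are $\psi(-x,y)$ and $\psi(x,-y)$. So is $-\psi(y,x)$, with $\theta_1$ and $\theta_2$ exchanged. These symmetries preserve saddles and frames. They permute the four boundary functions up to sign, and they permute the four corners $(\varepsilon,\delta)$. The function $-\psi$ is the potential of $-u$.

Let $W_j$ be an antiderivative of $G_j^{-1}$. By (2.1), it is continuous and strictly convex on $[-h_j,h_j]$, with derivative $\pm\infty$ at $\pm h_j$. A *box* is a finite rectangle of faces, and its *boundary* consists of its outermost faces. The energy of a Lipschitz function on a box is
$$E(\psi)=\sum W_1(\partial_2\psi)+\sum W_2(\partial_1\psi),$$
where the sums run over the pairs of adjacent faces in the box. Among the Lipschitz functions that agree with a given one on the boundary, exactly one has least energy. We call it a *minimizer*. Equation (3.1) is the Euler–Lagrange equation of $E$. By convexity, an angle potential is a minimizer on every box.

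**Lemma 3.1.** *If two minimizers on a box satisfy $\psi\le\psi'$ on the boundary, then $\psi\le\psi'$ everywhere. Consequently, for any two minimizers, $|\psi-\psi'|$ attains its maximum on the boundary.*

*Proof.* Consider two adjacent faces. The differences of $\max(\psi,\psi')$ and $\min(\psi,\psi')$ across this pair lie between those of $\psi$ and $\psi'$, and they have the same sum. Hence both functions are Lipschitz, and by convexity
$$E(\max(\psi,\psi'))+E(\min(\psi,\psi'))\le E(\psi)+E(\psi').$$
On the boundary the maximum equals $\psi'$, so its energy is at least $E(\psi')$. Therefore the minimum has energy at most $E(\psi)$. Since it equals $\psi$ on the boundary, it equals $\psi$ everywhere. The second claim follows by adding constants. ∎

## 4. Level paths

In this section we allow more general functions, because we will need them in Section 8. Let $G_1,G_2:\mathbb R\to\mathbb R$ be $C^1$ with positive derivative, and assume that $G_2(\infty)$ is finite and
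$$G_2(\infty)-G_2(s)\le Ce^{-s}. \tag{4.1}$$
Let $u$ be any solution of (2.2).

The midpoints of the vertical edges form a square grid, on which $b$ is defined. A *step* is a directed edge of this grid. Every step $e$ passes between the midpoints of two horizontal edges. Let $a_L$ and $a_R$ be the values of $a$ on its left and on its right, and put $\omega(e)=a_L-a_R$. A horizontal step crosses a face, where $\partial_1b=\partial_2a$. A vertical step crosses a vertex, where (2.2) holds. Therefore
$$b(\text{end})-b(\text{start})=a_L-a_R\qquad\text{for horizontal steps}, \tag{4.2}$$
$$G_2(b(\text{end}))-G_2(b(\text{start}))=G_1(a_L)-G_1(a_R)\qquad\text{for vertical steps}. \tag{4.3}$$
In particular, $a$ is constant if and only if $b$ is constant, that is, if and only if $u$ is affine.

Let $\lambda\in\mathbb R$ be different from all values of $a$. A *$\lambda$-step* is a step with $a_R<\lambda<a_L$, and a *$\lambda$-path* is a path of $\lambda$-steps. Going once around a grid point, $a-\lambda$ changes sign equally often in both directions. So each point has as many incoming as outgoing $\lambda$-steps. By (4.2) and (4.3), $b$ is strictly increasing along $\lambda$-paths. Hence they are self-avoiding, and the $\lambda$-steps decompose into bi-infinite paths with no step in common.

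**Lemma 4.1.** *For almost every $\lambda$, every forward-infinite $\lambda$-path ends in a horizontal ray, and $b$ grows at least linearly along this ray.*

*Proof.* Identify the grid with $\mathbb Z^2$. *Shell $k$* consists of the steps whose starting point has maximum norm in $[2^k,2^{k+1})$. It contains $O(4^k)$ steps. Its *thin part* consists of those steps whose starting point also has height at most $2^kk^{-4}$ in absolute value. It contains $O(4^kk^{-4})$ steps.

Let $S_k$ and $S_k'$ be the sums of $1/\omega(e)$ over the $\lambda$-steps in shell $k$ and in its thin part, respectively. A step with $\omega(e)>0$ is a $\lambda$-step for $\lambda$ in an interval of length $\omega(e)$. Therefore $\int S_k\,d\lambda=O(4^k)$ and $\int S_k'\,d\lambda=O(4^kk^{-4})$. It follows that for almost every $\lambda$
$$\sum_k4^{-k}k^{-4/3}S_k<\infty,\qquad \sum_k4^{-k}k^{2}S'_k<\infty. \tag{4.4}$$

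Fix such a $\lambda$ and a forward-infinite $\lambda$-path. From now on $k$ is large, and the positive constants $c$ and $C$ may depend on the path. Let $B_k$ be the value of $b$ when the path first reaches norm $2^k$. Let $\Gamma_k$ be the part of the path from this moment until it first reaches norm $2^{k+1}$. It contains at least $2^k$ steps of shell $k$. Put $\Omega_k=\sum_{e\in\Gamma_k}\omega(e)$.

Every $\lambda$-step satisfies $G_1(a_L)-G_1(a_R)\ge c\min(\omega,1)$. By (4.3), the sum of these quantities over the vertical steps of the path is finite. So only finitely many vertical steps have $\omega>1$. By (4.1) and (4.3),
$$\sum\omega(e)\le Ce^{-B_k}, \tag{4.5}$$
where the sum runs over all vertical steps after norm $2^k$ is first reached. Together with (4.2), this gives
$$\sum_{k_0\le k<K}\Omega_k\le B_K+C \tag{4.6}$$
for a fixed large $k_0$. Let $V_k$ be the number of vertical steps of the path in shell $k$. The Cauchy–Schwarz inequality, (4.4) and (4.5) yield
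$$V_k^2\le S_k\cdot Ce^{-B_k}\le C\,4^kk^{4/3}e^{-B_k}. \tag{4.7}$$

We now bound $B_k$ from below in two rounds. By Cauchy–Schwarz, $4^k\le S_k\Omega_k$. Therefore
$$\Big(\sum_{k_0\le k<K}k^{-2/3}\Big)^2\le\Big(\sum_k4^{-k}k^{-4/3}S_k\Big)\Big(\sum_{k_0\le k<K}\Omega_k\Big),$$
and (4.6) gives $B_K\ge cK^{2/3}$. By (4.7) we obtain $V_k\le2^kk^{-5}$.

Until the end of $\Gamma_k$, the path has not used any shell beyond shell $k$. So its height along $\Gamma_k$ is at most $C+\sum_{j\le k}V_j\le C2^kk^{-5}$ in absolute value. Hence the steps of $\Gamma_k$ in shell $k$ lie in the thin part. Consequently
$$4^k\le S_k'\,\Omega_k\le C\,4^kk^{-2}\,\Omega_k ,$$
and now (4.6) gives $B_K\ge cK^3$. By (4.7), $V_k=0$ for all large $k$. Since the path is self-avoiding, it ends in a horizontal ray.

Finally, consider a fixed horizontal ray. The levels $\lambda$ with $a_R<\lambda<a_L$ on all its steps form an interval. We discard the countably many $\lambda$ for which such an interval is a single point. For the remaining $\lambda$, the interval of our ray has positive length, so $\omega$ is bounded below by a positive constant along the ray. By (4.2), $b$ grows at least linearly. ∎

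## 5. Saddles

We return to the functions $G_j$ of Section 2. They are odd, so Lemma 4.1 also applies to $-u$. The $(-\lambda)$-paths of $-u$ are the reversed $\lambda$-paths of $u$. Hence almost every $\lambda$ is *good* in the following sense: both ends of every bi-infinite $\lambda$-path are horizontal rays, and $b$ tends at least linearly to $+\infty$ along the forward ray and to $-\infty$ along the backward ray.

*Proof of Theorem 2.4.* Since $u$ is not affine, $a$ is not constant. So there is a good $\lambda$ that has a $\lambda$-step, and hence a bi-infinite $\lambda$-path.

*Rows.* Suppose the forward ray lies in row $y_0$ and points in direction $\varepsilon$. The increments $h_2-G_2(b)$ of $\psi+h_2x$ are positive, and they decay exponentially along the ray. So $\psi(x,y_0)+h_2x$ converges as $\varepsilon x\to\infty$. In every other row, $\psi+h_2x$ is monotone, and $|\psi(x,y)-\psi(x,y_0)|\le h_1|y-y_0|$. Hence $\psi+h_2x$ converges in every row. In particular, $b\to+\infty$ in every row as $\varepsilon x\to\infty$.

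In the same way, the backward ray gives a direction in which $\psi-h_2x$ converges and $b\to-\infty$ in every row. This direction must be $-\varepsilon$. Replacing $u$ by $-u$ exchanges the two directions. So for exactly one of $\pm u$ we have $\varepsilon=+$, and we call this function $u$ from now on. The limits $P_\pm$ exist for $u$, and they do not exist for $-u$. For every good $\lambda$, all bi-infinite $\lambda$-paths come from the west and leave to the east.

*Columns.* We apply the same argument to $u(n,m)$. It gives a sign $\delta$ such that, in every column, $\psi-\delta h_1|y|$ converges at both ends and $a\to\pm\delta\infty$ as $n\to\pm\infty$. We claim that $\delta=+$.

Let $\lambda$ be good and consider the column of faces $x=\frac12$. A $\lambda$-step crosses it eastwards where $a$ increases past $\lambda$, and westwards where $a$ decreases past $\lambda$. So there are finitely many crossings, and the number of eastward minus the number of westward crossings is $\delta$. Decompose the $\lambda$-steps into bi-infinite paths. Each path contributes $+1$ to this count. Therefore $\delta=+$, the limits $Q_\pm$ exist, and $u$ is a saddle. We also see that
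$$\text{for every good }\lambda,\text{ the }\lambda\text{-steps form a single path.} \tag{5.1}$$

*The frame conditions.* The increment of $P_+$ at $n$ is $\lim_{x\to\infty}G_1(a(x,n))$, which lies in $[-h_1,h_1]$. Suppose that it is larger than the increment at $n+1$. Then $\partial_1b=\partial_2a<0$ in row $n+\frac12$ for all large $x$. This contradicts $b\to+\infty$. Hence $P_+$ is convex, and (i) and (ii) follow by symmetry.

Since $\psi$ is strictly Lipschitz, $\psi+\varepsilon h_2x$ is strictly increasing in $\varepsilon x$, and $\psi-\delta h_1y$ is strictly decreasing in $\delta y$. Thus for all signs
$$Q_\delta(x)+\delta h_1y<\psi(x,y)<P_\varepsilon(y)-\varepsilon h_2x, \tag{5.2}$$
which proves (iii). ∎

*Proof of Corollary 2.7.* A saddle is not affine, so the previous proof applies. Let $\lambda$ be good. By (5.1), all $\lambda$-steps lie in a horizontal strip. So $a-\lambda$ has constant sign above the strip and constant sign below it. Looking at one column, we see that it is positive above and negative below. There are good levels of arbitrarily large size and of either sign, which proves the claim for $a$. The claim for $b$ follows by symmetry.

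For $m\ge K$ and $n\le-K$ with $K$ large, we have $a\le-1$ and $b\ge1$. Hence $r(m,n)\le Ce^{-|m|-|n|}$ in this quadrant. Adjacent circles intersect, so the circles converge to a point. The other three quadrants are treated in the same way. ∎

## 6. Corners

If $\gamma_{\varepsilon\delta}>0$, then the boundary values jump at the corresponding corner. To prove uniqueness, we show that the behavior of $\psi$ in the corner is nevertheless determined. By symmetry it suffices to treat the corner $(+,+)$.

Let $\psi$ be the potential of a saddle. Put $\gamma=\gamma_{++}$ and
$$D=\psi+h_2x-h_1y-\bar Q_{++}.$$
This function is increasing in $x$ and decreasing in $y$. Along each column, as $y\to\infty$, it converges to a limit that is at most $0$. Along row $y$, as $x\to\infty$, it converges to a limit that is at least $\gamma$, and this limit tends to $\gamma$ as $y\to\infty$.

For any function that is increasing in $x$ and decreasing in $y$, let $f_E,f_W,f_N,f_S>0$ be the absolute differences between its value at a face and its values at the four neighboring faces. Put $F_j(f)=G_j^{-1}(h_j-f)$ and
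$$\mathcal L=F_1(f_N)-F_1(f_S)-F_2(f_E)+F_2(f_W).$$
Equation (3.1) states that $\mathcal LD=0$. The functions $F_j$ are decreasing. By (2.1),
$$F_j(f)=-\log f+R_j(f),\qquad\text{where }R_j\text{ is smooth near }0. \tag{6.1}$$

**Lemma 6.1.** *Let $\Gamma,\kappa>0$. There is an integer $M>0$ such that for every integer $k>M$ the function*
$$H=\Gamma\,\frac{1-e^{-\kappa\Phi}}{1-e^{-\kappa}},\qquad \Phi(i,j)=\frac{i(k+j)}{k(i+j)},$$
*satisfies $\mathcal LH<0$ at all integer points with $M<i<k$ and $j\ge1$.*

*Proof.* Put $s=i+j$. The four absolute differences of $\Phi$ at $(i,j)$ are
$$\phi_E=\frac{j(k+j)}{k\,s(s+1)},\quad\phi_W=\frac{j(k+j)}{k\,s(s-1)},\quad\phi_N=\frac{i(k-i)}{k\,s(s+1)},\quad\phi_S=\frac{i(k-i)}{k\,s(s-1)}.$$
They are positive and at most $2/M$. Moreover,
$$\frac{\phi_E}{\phi_W}=\frac{\phi_N}{\phi_S}=\frac{s-1}{s+1}. \tag{6.2}$$
Let $K=\Gamma e^{-\kappa\Phi(i,j)}/(1-e^{-\kappa})$. The absolute differences of $H$ are
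$$f_E=K(1-e^{-\kappa\phi_E}),\quad f_W=K(e^{\kappa\phi_W}-1),\quad f_N=K(e^{\kappa\phi_N}-1),\quad f_S=K(1-e^{-\kappa\phi_S}).$$
We have $1-e^{-z}\le z$ and $e^z-1\ge ze^{z/2}$ for $z\ge0$. With (6.2) this gives
$$\log\frac{f_Sf_E}{f_Nf_W}\le-\frac\kappa2(\phi_N+\phi_W).$$
It also follows from (6.2) that $|f_N-f_S|\le C\phi_N/M$ and $|f_E-f_W|\le C\phi_W/M$, where $C$ depends only on $\Gamma$ and $\kappa$. For large $M$ all four differences are small, so (6.1) yields
$$\mathcal LH\le\Big(-\frac\kappa2+\frac{C'}M\Big)(\phi_N+\phi_W),$$
with $C'$ independent of $k$ and $M$. This is negative for large $M$. ∎

**Theorem 6.2.** *As $\min(x,y)\to\infty$, we have*
$$D(x,y)-\gamma\,\frac{x}{x+y}\longrightarrow0 .$$

*Proof.* Fix $\eta>0$. Choose $y_0$ such that for all $y\ge y_0$ and all $x$
$$D(x,y)\le\gamma+\eta,\qquad D(\tfrac12,y)\le\eta .$$
Put $\Gamma=\gamma+\eta$. Choose $\kappa$ so small that $(1-e^{-\kappa z})/(1-e^{-\kappa})\le z+\eta$ for $z\in[0,1]$. Let $M$ be given by Lemma 6.1, and use the coordinates $i=x-\frac12+M$ and $j=y-y_0$.

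We claim that $D\le H+\eta$ on the half-strip $M\le i\le k$, $j\ge0$. For $j=0$ and for $i=k$ we have $\Phi=1$ and $H=\Gamma$, so the claim holds there. It also holds for $i=M$, since $H\ge0$. As $j\to\infty$, we have $\limsup(D-H)\le0$ in each of the finitely many columns.

So if the claim fails, then $D-H$ has a maximum at an interior point. At this point, $f_E$ and $f_S$ are not larger for $D$ than for $H$, while $f_W$ and $f_N$ are not smaller. Since the $F_j$ are decreasing, we obtain $0=\mathcal LD\le\mathcal LH<0$. This contradiction proves the claim.

Letting $k\to\infty$, we find that for all $x\ge\frac12$ and $y\ge y_0$
$$D\le\eta+(\gamma+\eta)\Big(\frac i{i+j}+\eta\Big).$$
Since $\eta$ is arbitrary, it follows that $D(x,y)\le\gamma x/(x+y)+o(1)$. The symmetry $\psi\mapsto-\psi(y,x)$ replaces $D(x,y)$ by $\gamma-D(y,x)$. It turns this upper bound into the matching lower bound. ∎

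*Proof of uniqueness in Theorem 2.5.* Let $\psi$ and $\psi'$ have the same boundary values. By Theorem 6.2, applied in all four corners, $\psi-\psi'\to0$ as $\min(|x|,|y|)\to\infty$. By Definition 2.2, $\psi-\psi'\to0$ along each fixed row and each fixed column. Therefore $\psi-\psi'\to0$ as $|x|+|y|\to\infty$. Applying Lemma 3.1 to large boxes gives $\psi=\psi'$. ∎

## 7. Existence

Let $(P_\pm,Q_\pm)$ be a frame. Motivated by (5.2), we define
$$\psi^+=\min_\varepsilon\big(P_\varepsilon(y)-\varepsilon h_2x\big),\qquad\psi^-=\max_\delta\big(Q_\delta(x)+\delta h_1y\big),\qquad\psi^*=\max\big(\psi^-,\min(0,\psi^+)\big).$$
These functions are Lipschitz, and $\psi^-\le\psi^*\le\psi^+$. All three differ from
$$\psi_0=h_1|y|-h_2|x|$$
by less than some constant $C_1$. Hence $\psi^*=\psi^+=P_\pm(y)-h_2|x|$ far out in each row, and $\psi^*=\psi^-=Q_\pm(x)+h_1|y|$ far out in each column.

Let $\psi_R$ be the minimizer on the box $|x|,|y|\le R$ that equals $\psi^*$ on the boundary. Following a row or a column to the boundary and using the Lipschitz property, we see that $\psi^-\le\psi_R\le\psi^+$. So a subsequence converges pointwise to a Lipschitz function $\psi$ with
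$$\psi^-\le\psi\le\psi^+. \tag{7.1}$$
By Lemma 3.1, minimizers depend continuously on their values on the boundary. Therefore $\psi$ is a minimizer on every box.

**Lemma 7.1.** *The limits of Definition 2.2 for $\psi$ are the given functions $P_\pm$ and $Q_\pm$.*

*Proof.* The construction respects the symmetries of Section 3, so it suffices to consider $P_+$. Fix $y_0$. The limit of $\psi(x,y_0)+h_2x$ exists by monotonicity, and it is at most $P_+(y_0)$ by (7.1). For the opposite inequality we use an error function pattern as a barrier.

Fix $\eta\in(0,1)$. There is an affine function $\ell\le P_+$ with slope in the open interval $(-h_1,h_1)$ and $\ell(y_0)\ge P_+(y_0)-\eta$. Indeed, we may take a convex combination of a supporting line at $y_0$ and a constant lower bound of $P_+$. Choose a half-integer $N>|y_0|$ with $\ell(\pm N)\le h_1N-C_1-1$.

The potential of the solution (2.3) with $c>0$ has the form $\chi=A(y)-B(x)$. Here $A$ has the increments $G_1(cn+a_0)$, and $B$ has the increments $G_2(cm+b_0)$. Let $G_1(a_0)$ be the slope of $\ell$, and normalize $A(y_0)=\ell(y_0)$. For small $c$ we have $|A-\ell|\le\eta$ on $[-N,N]$. Since the increments of $A$ are less than $h_1$ in absolute value, it follows that
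$$A(y)\le h_1|y|-C_1\qquad\text{for }|y|\ge N. \tag{7.2}$$

Normalize $B$ such that $B(x)-h_2x\to0$ as $x\to+\infty$. Then $B(x)\ge h_2x$, and $B(x)+h_2x$ is bounded below. Replacing $b_0$ by $b_0-ck$ for an integer $k$ replaces $B(x)$ by $B(x-k)+h_2k$. This raises the infimum of $B(x)+h_2x$ by $2h_2k$. So we may assume that
$$B(x)\ge\max\big(h_2x,\;C_2-h_2x\big),\qquad\text{where }C_2=C_1+\max_{|y|\le N}|A(y)|. \tag{7.3}$$

We claim that $\chi-\eta\le\psi^*$ on the boundary of every large box. If $|y|\ge N$, or if $|y|\le N$ and $x<0$, then (7.2) and (7.3) give $\chi\le\psi_0-C_1\le\psi^*$. If $|y|\le N$ and $x$ is large, then
$$\chi-\eta\le\ell(y)-h_2x\le P_+(y)-h_2x=\psi^* .$$
This proves the claim. By Lemma 3.1 we have $\chi-\eta\le\psi_R$ for large $R$, and hence $\chi-\eta\le\psi$. Therefore
$$\lim_{x\to\infty}\big(\psi(x,y_0)+h_2x\big)\ge A(y_0)-\eta\ge P_+(y_0)-2\eta .$$
Since $\eta$ is arbitrary, the lemma follows. ∎

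**Lemma 7.2.** *The function $\psi$ is strictly Lipschitz.*

*Proof.* Draw an arrow from a face to an adjacent face if $\psi$ increases by the largest permitted amount, which is $h_2$ horizontally and $h_1$ vertically. Suppose there is an arrow $f\to f'$.

Let $S$ be the set of faces that can be reached from $f'$ along arrows, including $f'$. Then $f\notin S$, and no arrow leaves $S$. If $S$ is finite, we lower $\psi$ slightly on $S$. This preserves the Lipschitz property. Each arrow entering $S$ contributes $-\infty$ to the derivative of the energy, and all other pairs contribute a finite amount. This is impossible, because $\psi$ is a minimizer on every box. So $S$ is infinite.

Similarly, infinitely many faces can reach $f$. Since $\psi$ increases along arrows, there are no cycles, and we obtain a bi-infinite path of arrows. It is monotone in both coordinates, since otherwise $\psi$ would violate the Lipschitz condition between two of its faces.

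The function $\psi-\psi_0$ is bounded, and it is non-decreasing along the path. It increases by $2h_2$ at each horizontal arrow along which $|x|$ increases, and by $2h_1$ at each vertical arrow along which $|y|$ decreases. So there are only finitely many such arrows. Therefore the path comes from the end $\varepsilon x\to\infty$ of some row $y_0$, and it leaves through the end $\delta y\to\infty$ of some column $x_0$.

Along the path, $\varepsilon x$ is non-increasing and $\delta y$ is non-decreasing. Hence $\psi+\varepsilon h_2x-\delta h_1y$ is constant on it. By Lemma 7.1, its limits at the two ends give
$$P_\varepsilon(y_0)-\delta h_1y_0=Q_\delta(x_0)+\varepsilon h_2x_0 .$$
This contradicts condition (iii) of Definition 2.3. ∎

*Proof of existence in Theorem 2.5.* By Lemma 7.2, the minimizer $\psi$ satisfies the Euler–Lagrange equation (3.1), so it is an angle potential. By Lemma 7.1, it has the prescribed boundary values. ∎

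## 8. Stationary Y-systems

A positive solution of (2.5) is not assumed to come from an immersed pattern in the plane. Nevertheless, it defines a solution of an equation of type (2.2).

*Proof of Theorem 2.8.* Put $\xi=1/(1+Y)$ and $\zeta=Y/(1+Y)$, so that $\xi+\zeta=1$. Equation (2.5) is equivalent to $\partial_2^2\log\xi=\partial_1^2\log\zeta$. Hence there is a positive function $s$ on the faces with
$$\partial_1\log s=\partial_2\log\xi,\qquad\partial_2\log s=\partial_1\log\zeta .$$
For a face $f$, let $f^+$ be its upper right and $f^-$ its lower left vertex. We define a flow from $f$ to its eastern and northern neighbors by
$$J_1(f)=s(f)\,\xi(f^+)=s(f+e_1)\,\xi\big((f+e_1)^-\big),$$
$$J_2(f)=s(f)\,\zeta(f^+)=s(f+e_2)\,\zeta\big((f+e_2)^-\big).$$
In each line, the second equality is one of the two equations for $s$. The total flow out of $f$ and the total flow into $f$ are both equal to $s(f)$. Moreover,
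$$J_1(f)J_2(f+e_1)=s(f)\,s(f+e_1+e_2)\,\xi(f^+)\zeta(f^+)=J_2(f)J_1(f+e_2).$$
So there is a function $u$ on the lattice of faces with $a=\partial_1u=-\log J_1$ and $b=\partial_2u=-\log J_2$. Conservation of the flow is Equation (2.2) with $G_1(z)=G_2(z)=-e^{-z}$. These functions satisfy the assumptions of Section 4.

For the two edges leaving $f$ we have $e^{a-b}=Y(f^+)$, and for the two edges entering $f$ we have $e^{a-b}=Y(f^-)$. Since $Y$ is not constant, $u$ is not affine, and so $a$ is not constant. By Lemma 4.1, there are a level $\lambda$ and a horizontal ray of $\lambda$-steps along which $b$ grows at least linearly.

Each step of the ray starts at a vertical edge and has a horizontal edge with $a<\lambda$ on its right. If the ray points east, these two edges leave the same face. If it points west, they enter the same face. In both cases we obtain $Y\le e^{\lambda-b}$ along a horizontal half-line, which is the first claim. Equation (2.5) is invariant under $Y(m,n)\mapsto1/Y(n,m)$, which gives the second claim. ∎

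Kenyon et al. [10] asked for a characterization of the circle patterns whose $Y$-variables satisfy (2.5). Theorems 2.4 and 2.5 describe all immersed patterns that are themselves fixed, and Theorem 2.8 settles the positive solutions with a one-sided subexponential bound. The general case remains open.

**Question 8.1.** Can all positive solutions of (2.5), and with them all of Schramm's entire patterns on the sphere, be classified by boundary data at infinity?

## References

[1] N. C. Affolter. Miquel dynamics, Clifford lattices and the dimer model. arXiv:1808.04227.

[2] N. C. Affolter. Möbius invariant Y-systems (cluster structures) for Miquel dynamics. arXiv:2312.07367.

[3] N. C. Affolter and L. Mühlhoff. Möbius invariant dimers and Miquel dynamics. arXiv:2609.07485.

[4] A. F. Beardon, T. Dubejko and K. Stephenson. Spiral hexagonal circle packings in the plane. *Geom. Dedicata* 49 (1994), 39–70.

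[5] A. I. Bobenko and B. A. Springborn. Variational principles for circle patterns and Koebe's theorem. *Trans. Amer. Math. Soc.* 356 (2004), 659–689.

[6] R. J. Duffin. The extremal length of a network. *J. Math. Anal. Appl.* 5 (1962), 200–215.

[7] A. Edrei. On the generating function of a doubly infinite, totally positive sequence. *Trans. Amer. Math. Soc.* 74 (1953), 367–383.

[8] B. Hua and P. Zhou. Proof of Doyle's conjecture on circle packings. arXiv:2612.20817.

[9] B. Hua and P. Zhou. Locally univalent infinite hexagonal circle packings are Doyle spirals or regular packings: a new proof. arXiv:2612.21775.

[10] R. Kenyon, W. Y. Lam, S. Ramassamy and M. Russkikh. Dimers and circle patterns. arXiv:1810.05616.

[11] S. Ramassamy. Miquel dynamics for circle patterns. arXiv:1709.05509.

[12] O. Schramm. Circle patterns with the combinatorics of the square grid. *Duke Math. J.* 86 (1997), 347–389.
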